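\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{problem}{Rigidity problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity and its failure on Cartan-Hadamard manifolds]{Rigidity and its failure for the critical and supercritical $p$-Laplace equation on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cartan-Hadamard manifold on which the $p$-Sobolev inequality has an optimal function is Euclidean, by a theorem of Muratori and Soave and the recent proofs of the Cartan-Hadamard conjecture. We study whether optimal functions can be replaced by positive finite-energy solutions to
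\[
-\Delta_p u=u^q\,,\qquad q\ge p^*-1\,.
\]
For $p=2$ we prove rigidity for all such solutions of Morse index one, and hence for all local minimizers of the Sobolev quotient. In general, however, the answer is negative. For every $n\ge2$ and $1<p<n$ we construct non-flat Cartan-Hadamard manifolds on which the critical equation has a finite-energy solution. For $n\ge 3$ we do the same for every supercritical $q$ if $p\ge2$, and for $q+1<2p/(2-p)$ if $p<2$. Finally, rigidity for radial solutions on arbitrary Cartan-Hadamard manifolds holds if and only if $n\le3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Mb^n$ be a Cartan-Hadamard manifold, i.e.\ a complete, simply connected Riemannian manifold of dimension $n\ge2$ whose sectional curvatures are nonpositive. For $1\le p<n$ it supports the Sobolev inequality
\begin{equation}\label{sob}
\|f\|_{p^*}\le C_{n,p}\,\|\nabla f\|_{p}\quad\forall f\in\dot W^{1,p}(\Mb^n)\,,\qquad p^*:=\frac{np}{n-p}\,,
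\end{equation}
with a constant independent of the manifold \cite[Chapter 8]{Heb}. Here $\|\cdot\|_p$ is the $L^p$ norm for the volume measure $dV$, and $\dot W^{1,p}$ is the completion of $C^1_c$ in the gradient norm. From now on $1<p<n$. A function is \emph{optimal} if it minimizes the \emph{Sobolev quotient} $\|\nabla f\|_p/\|f\|_{p^*}$. On $\R^n$ the optimal functions are exactly the Aubin-Talenti profiles \cite{Au,Ta,CNV}
\begin{equation}\label{AT}
u(x)=a\left(b+\dist(x,x_o)^{\frac p{p-1}}\right)^{-\frac{n-p}p},\qquad a\neq0\,,\ b>0\,.
\end{equation}

Muratori and Soave \cite[Theorem 1.1]{MS} proved that no other Cartan-Hadamard manifold has an optimal function. They assumed the Cartan-Hadamard conjecture, namely the Euclidean isoperimetric inequality on $\Mb^n$ together with its equality case. Recent preprints establish the conjecture for $n\le9$ \cite{CGW} and in all dimensions \cite{OAI} (see also \cite{ADNR,Ly}), which removes that assumption.

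\smallskip
It remains to understand how much of the optimality is needed. A suitable multiple of an optimal function solves
\begin{equation}\label{LE}
-\Delta_pu=u^q\,,\quad u>0\,,\qquad\text{on }\Mb^n\,,
\end{equation}
with $q=p^*-1$. By a \emph{solution} we mean a weak solution in $W^{1,p}_{\rm loc}\cap L^\infty_{\rm loc}$. It is then of class $C^1$ \cite{To}, and smooth if $p=2$. Its \emph{energy} is $\|\nabla u\|_p^p$.

\begin{problem}\itshape
Let $q\ge p^*-1$, and suppose that \eqref{LE} has a finite-energy solution on a Cartan-Hadamard manifold $\Mb^n$. Must $\Mb^n$ be isometric to $\R^n$?
\end{problem}

On $\R^n$ the finite-energy solutions to the critical equation are all of type \eqref{AT} \cite{CGS,Sc,Ve}, and rigidity theorems under nonnegative Ricci curvature can be found in \cite{CMR,FMM}. In nonpositive curvature the known results concern radial functions \cite{BFG,KM,MS}. Recall that a Cartan-Hadamard \emph{model} has a metric $dr^2+\psi(r)^2g_{\Sb^{n-1}}$, with $\psi$ convex, $\psi(0)=0$ and $\psi'(0)=1$. By \cite[Theorem 1.3]{MS}, if $q \ge p^*-1$ and such a model carries a finite-energy solution $u=u(r)$, then $\psi(r)=r$, $q=p^*-1$ and $u$ is of type \eqref{AT}. The non-radial problem was left open in \cite{MS}.

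\smallskip
Our first result needs neither symmetry nor global minimality. For $p=2$, the \emph{Morse index} of $u$ is the largest dimension of a subspace of $C^1_c(\Mb^n)$ on which the form
\[
\mathcal Q(\varphi):=\int_{\Mb^n}\left(|\nabla\varphi|^2-q\,|u|^{q-1}\varphi^2\right)dV
\]
is negative definite.

\begin{theorem}\label{thm:index}
Let $\Mb^n$ be a Cartan-Hadamard manifold, $n\ge3$, $p=2$ and $q\ge2^*-1$. If \eqref{LE} has a finite-energy solution $u$ of Morse index at most one, then $\Mb^n$ is isometric to $\R^n$, $q=2^*-1$ and $u$ is of type \eqref{AT}.
\end{theorem}

\begin{corollary}\label{cor:local}
Let $n\ge3$ and $p=2$. If the Sobolev quotient of a Cartan-Hadamard manifold $\Mb^n$ has a local minimizer $u$ in $\dot W^{1,2}(\Mb^n)\setminus\{0\}$, then $\Mb^n$ is isometric to $\R^n$ and $u$ is of type \eqref{AT}.
\end{corollary}

The proof tests the second variation with the coordinates of a balanced map into a sphere. This device goes back to Hersch \cite{Her} and Li and Yau \cite{LY}, and Frank and Lieb \cite{FL} used it for sharp Sobolev inequalities. In nonpositive curvature it is the mechanism of \cite[Sections 2--3]{OAI}, where it is applied to compactly supported global minimizers on hypersurfaces. What we add is a balancing lemma for measures with unbounded support, and the application to entire solutions of index one. None of our theorems depends on the Cartan-Hadamard conjecture.

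\smallskip
Our main result is that the rigidity problem has a negative answer, in every dimension and for every $p$. Let $U$ be a radial profile \eqref{AT} that solves the critical equation on $\R^n$, and let $\mathcal E:=\|\nabla U\|_p^p=\|U\|_{p^*}^{p^*}$ be its energy.

\begin{theorem}\label{thm:critical}
Let $n\ge2$, $1<p<n$, $q=p^*-1$ and $\ell>2$. There is a non-flat Cartan-Hadamard model surface $\Sigma$, flat outside a compact set, such that \eqref{LE} has a solution $u\in\dot W^{1,p}(\Mb^n)\cap L^\infty(\Mb^n)$ on $\Mb^n=\Sigma\times\R^{n-2}$, with
\[
\int_{\Mb^n}|\nabla u|^p\,dV<\ell\,\mathcal E\,.
\]
\end{theorem}

The construction starts from the double cover of $\R^n$ branched along $\R^{n-2}$. This singular space has nonpositive curvature, and every Euclidean solution lifts to it. The difficulty is that, because of the translation and dilation invariance, such solutions need not survive a smoothing of the branching set. We therefore let the metric depend on three parameters, and we maximize over them while minimizing over functions. As in perturbative work on the Yamabe problem \cite{AM}, the first variation of the functional along the family \eqref{AT} is decisive. However, we never linearize the equation, which allows us to treat all values of $p$.

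\smallskip
A different construction shows that finite energy does not force the exponent to be critical either.

\begin{theorem}\label{thm:super}
Let $n\ge3$, $1<p<n$ and $q\ge p^*-1$. If $p<2$, assume also that $q+1<\frac{2p}{2-p}$. Then there is a non-flat Cartan-Hadamard manifold $\Mb^n$ on which \eqref{LE} has a solution $u\in\dot W^{1,p}(\Mb^n)\cap L^\infty(\Mb^n)$.
\end{theorem}

Thus for $p\ge2$, and in particular for the Laplacian, rigidity fails for \emph{every} $q\ge p^*-1$. These solutions are invariant under $O(n-1)$. Lowering the effective dimension by symmetry is a familiar idea for supercritical problems, see \cite{CGM,CP}. Here the group necessarily has fixed points, and the geometry must prevent concentration at them.

\smallskip
Finally we return to \emph{radial} solutions, that is, functions of the distance from a point, on manifolds that need not be models.

\begin{theorem}\label{thm:radial}
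Let $1<p<n$.
\begin{itemize}
\item[($i$)] Let $n\le3$ and $q\ge p^*-1$. If \eqref{LE} has a radial finite-energy solution $u$ on a Cartan-Hadamard manifold $\Mb^n$, then $\Mb^n$ is isometric to $\R^n$, $q=p^*-1$ and $u$ is of type \eqref{AT}.
\item[($ii$)] Let $n\ge4$ and $q=p^*-1$. There is a non-flat Cartan-Hadamard manifold $\Mb^n$ on which \eqref{LE} has a radial finite-energy solution.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{MS} is stated for all Cartan-Hadamard manifolds and proved in full for models. The general case rests on \cite[Remark 3.4]{MS}, according to which the $(n-1)$-th root of the area of geodesic spheres is a convex function of the radius. Part ($ii$) shows that this remark, and the statement for non-model manifolds, fail when $n\ge4$. The theorem for models is not affected, and we use it to prove part ($i$).
\end{remark}

\begin{remark}
Three questions are not settled here. First, for $p<2$ our examples do not reach the supercritical exponents with $q+1\ge\frac{2p}{2-p}$. Second, we do not know whether Corollary \ref{cor:local} holds for $p\ne2$. Third, by \cite{MS,OAI} a solution in $\dot W^{1,p}$ to the critical equation with energy at most $\mathcal E$ forces flatness. By Theorem \ref{thm:critical} the energy threshold for rigidity therefore lies in $[\mathcal E,2\mathcal E]$, but we do not determine it.
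\end{remark}

\subsection*{Structure of the paper}
Theorem \ref{thm:index} and Corollary \ref{cor:local} are proved in Section \ref{sec:index}. Sections \ref{sec:critical}, \ref{sec:super} and \ref{sec:radial}, which can be read independently, contain the proofs of Theorems \ref{thm:critical}, \ref{thm:super} and \ref{thm:radial}.

\section{Solutions of Morse index one and local minimizers}\label{sec:index}

We will use the following known facts throughout the paper. For $o\in\Mb^n$ and $r=\dist(\cdot,o)$, the map $\log_o:=\exp_o^{-1}$ is a $1$-Lipschitz diffeomorphism onto $T_o\Mb^n$, and $\Delta r\ge(n-1)/r$. A nonnegative weak solution in $\dot W^{1,p}(\Mb^n)$ to $-\Delta_pu=u^{p^*-1}$ is bounded \cite[Lemma 2.1]{MS}. A nontrivial nonnegative $p$-superharmonic function is positive, by the strong maximum principle.

In this section $p=2$ and $n\ge3$.

\begin{lemma}\label{lem:energy}
Let $u$ be a finite-energy solution to \eqref{LE}, with $q>1$. Then $u\in\dot W^{1,2}(\Mb^n)$, and
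\begin{equation}\label{weak}
\int u^{q-1}\varphi^2\,dV\le\|\nabla\varphi\|_2^2\,,\qquad\int\nabla u\cdot\nabla\varphi\,dV=\int u^q\varphi\,dV\qquad\forall\varphi\in\dot W^{1,2}(\Mb^n)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$ and $v=(u-t)_+$. Take a compactly supported cut-off function $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le1$. Testing the equation with $v\zeta^2$ gives
\[
t^{q-1}\|v\zeta\|_2^2\le\|\nabla u\|_2^2+2\,\|v\zeta\|_2\,\|\nabla u\|_2\,.
\]
Hence $v\in L^2$, and so $v\in\dot W^{1,2}$ because $\Mb^n$ is complete. As $t\to0$ we have $v\to u$ pointwise and $\nabla v\to\nabla u$ in $L^2$, whence $u\in\dot W^{1,2}$. The inequality in \eqref{weak} follows for $\varphi\in C^1_c$ by testing with $\varphi^2/u$, and in general by density. It gives $u\in L^{q+1}$, and then the identity also extends by density.
\end{proof}

For $o\in\Mb^n$ and $\mu>0$ define
\[
\Phi_{o,\mu}(x):=\frac{\left(2\mu\log_ox,\ \mu^2-r^2\right)}{\mu^2+r^2}\in T_o\Mb^n\times\R\,,\qquad\rho:=\frac{2\mu}{\mu^2+r^2}\,.
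\]
This is $\log_o$ followed by an inverse stereographic projection with conformal factor $\rho$. Therefore
\begin{equation}\label{dPhi}
|\Phi_{o,\mu}|=1\,,\qquad|d\Phi_{o,\mu}|^2=\rho^2\,|d\log_o|^2\le n\rho^2\,.
\end{equation}
The function $W=\rho^{(n-2)/2}$ decreases in $r$, so Laplacian comparison yields $-\Delta W\ge\frac{n(n-2)}4\rho^2W$. Testing with $\varphi^2/W$ and using density, we obtain
\begin{equation}\label{hardy}
n\int\rho^2\varphi^2\,dV\le\frac4{n-2}\,\|\nabla\varphi\|_2^2\qquad\forall\varphi\in\dot W^{1,2}(\Mb^n)\,.
\end{equation}

For compactly supported measures, the next lemma is contained in \cite[Section 2]{OAI}, with a different proof.

\begin{lemma}\label{lem:balance}
For every absolutely continuous probability measure $\nu$ on $\Mb^n$, there exist $o$ and $\mu$ such that $\int\Phi_{o,\mu}\,d\nu=0$.
\end{lemma}

\begin{proof}
Fix $o_0\in\Mb^n$, write $D=\dist(o,o_0)$, and set
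\[
k(x):=\frac{\mu^2+\dist(x,o)^2}{\mu\left(1+\dist(x,o_0)^2\right)}\,,\qquad\mathcal H(o,\mu):=\int\log k\,d\nu\,,\qquad N:=\frac{1+\mu^2+D^2}\mu\,.
\]
For fixed $(o,\mu)$ the function $\log k$ is bounded, and $(-\mu\nabla_o,\mu\partial_\mu)\log k=\Phi_{o,\mu}$. Thus $\mathcal H$ is $C^1$, and it suffices to show that it has a minimum. Since $N$ is proper on $\Mb^n\times(0,+\infty)$, we check that $\mathcal H\to+\infty$ along any sequence with $N\to+\infty$.

The inequality $(\mu^2+r^2)(D^2+\mu^2)\ge\mu^2(D+r)^2$ and the triangle inequality give $kN\ge1$. Along a subsequence, either $\mu+D\to+\infty$ or $(o,\mu)\to(\bar o,0)$ for some $\bar o$. In both cases $k(x)/N$ has a finite positive limit for all $x$, except possibly one. So $\log k/\log N$ is at least $-1$ and tends to $1$ almost everywhere. By Fatou's lemma, $\liminf\mathcal H/\log N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
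By Lemma \ref{lem:energy}, $\mathcal Q$ is continuous on $\dot W^{1,2}$, its bilinear form satisfies $\mathcal Q(u,\varphi)=(1-q)\int u^q\varphi\,dV$, and $\int u^{q+1}dV=\|\nabla u\|_2^2$. It follows that
\begin{equation}\label{stable}
\mathcal Q(\varphi)\ge0\qquad\text{whenever }\varphi\in\dot W^{1,2}\text{ and }\int u^q\varphi\,dV=0\,.
\end{equation}
Indeed, otherwise $\mathcal Q$ would be negative definite on the plane spanned by $u$ and $\varphi$, hence on a plane in $C^1_c$.

Apply Lemma \ref{lem:balance} to a multiple of $u^{q+1}dV$, and let $\Phi_0,\dots,\Phi_n$ be the orthonormal components of the resulting map $\Phi$. By \eqref{dPhi} and \eqref{hardy}, multiplication by $\Phi_i$ is a bounded operator on $\dot W^{1,2}$. So \eqref{stable} applies to each $u\Phi_i$. Summing over $i$ and using $\sum\Phi_i^2=1$, we find
\[
(q-1)\,\|\nabla u\|_2^2\le\int u^2\,|d\Phi|^2\,dV\le n\int\rho^2u^2\,dV\le\frac4{n-2}\,\|\nabla u\|_2^2\,.
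\]
Since $q-1\ge4/(n-2)$, we have $q=2^*-1$ and equality throughout. As $u>0$, this forces $|d\log_o|^2\equiv n$. All singular values of $d\log_o$ are at most one, so $\log_o$ is an isometry. Moreover $u$ attains equality in \eqref{hardy}, and therefore solves $-\Delta u=\frac{n(n-2)}4\rho^2u$. Comparing with \eqref{LE} we get $u^{4/(n-2)}=\frac{n(n-2)}4\rho^2$, which is of the form \eqref{AT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $q=2^*-1$. After multiplication by a constant, $u$ weakly solves $-\Delta u=|u|^{q-1}u$. The second-order condition for a local minimum says that $\mathcal Q\ge0$ on the hyperplane $\{\varphi:\int|u|^{q-1}u\varphi\,dV=0\}$. Hence $\mathcal Q$ is not negative definite on any plane in $\dot W^{1,2}$. Since $\mathcal Q(u_+,u_-)=0$ and $\mathcal Q(u_\pm)=(1-q)\int u_\pm^{q+1}dV$, one of $u_\pm$ vanishes. So $|u|$ is a bounded positive solution of index at most one, and Theorem \ref{thm:index} applies.
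\end{proof}

\section{Non-radial solutions to the critical \texorpdfstring{$p$}{p}-Laplace equation}\label{sec:critical}

We work on $\R^n$, and pass to the double cover only at the end. Write $x=(y,z)\in\R^2\times\R^{n-2}$ and $y=se^{i\varphi}$, and let $e_\varphi$ be the unit angular vector. If $n=2$ the variable $z$ is absent. For a function $a=a(s)$ with values in $[\frac12,2]$, consider the metric
\[
g_a:=ds^2+a^2s^2\,d\varphi^2+|dz|^2
\]
and the corresponding functionals
\begin{gather*}
N_a(u):=\int_{\R^n}\left(|\nabla u|^2+(a^{-2}-1)(e_\varphi\cdot\nabla u)^2\right)^{\frac p2}a\,dx\,,\qquad D_a(u):=\int_{\R^n}|u|^{p^*}a\,dx\,,\\
E_a(u):=\frac1p\log N_a(u)-\frac1{p^*}\log D_a(u)\,.
\end{gather*}
Thus $E_a$ is the logarithm of the Sobolev quotient of $g_a$. Both integrands are uniformly comparable to the Euclidean ones. Their first two derivatives in $a$ are bounded by a multiple of the integrands themselves. Hence, as long as $a+\tau b$ has values in $[\frac12,2]$,
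\begin{equation}\label{Ea-bounds}
\left|\frac{d^j}{d\tau^j}E_{a+\tau b}(u)\right|\le C(n,p)\,\|b\|_\infty^j\qquad\text{for }j=1,2\text{ and all }u\ne0\,.
\end{equation}

Let $X$ be the subspace of $\dot W^{1,p}(\R^n)$ of functions invariant under $(x_1,x')\mapsto(x_1,-x')$, where $x'\in\R^{n-1}$. The minimizers of $E_1$ in $X\setminus\{0\}$ are the nonzero multiples of
\[
U_{t,\mu}(x):=\mu^{-\frac{n-p}p}\,U\!\left(\frac x\mu-te_1\right),\qquad t\in\R\,,\ \mu>0\,,
\]
and the minimum is $\frac1n\log\mathcal E$.

\subsection{First variation with respect to the metric}

\begin{lemma}\label{lem:variation}
There is a positive radial function $G\in C^2(\R^2)$, with $G'<0$ away from the origin and $G+|y||\nabla G|\to0$ at infinity, that has the following property. Set
\[
m(t,\rho):=\int_0^{2\pi}G(\rho e^{i\varphi}-te_1)\,d\varphi\,.
\]
If $k\in C^\infty([0,+\infty))$, $k(0)=0$ and $k''$ has compact support, then
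\begin{equation}\label{Gamma}
\Gamma_k(t,\mu):=\frac d{d\tau}\Big|_{\tau=0}E_{1+\tau k/s}(U_{t,\mu})=k'(0)\,m(t,0)+\int_0^{+\infty}k''(s)\,m(t,s/\mu)\,ds\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|x|$ and $\alpha:=-\frac{p-1}p|U'|^p-\frac1{p^*}U^{p^*}<0$. The equation for $U$ gives $r\alpha'=(n-1)|U'|^p$. By \eqref{AT}, $\alpha\in C^1(\R^n)$ and $|\alpha|+r|\alpha'|\le C(1+r)^{-n-\sigma}$, with $\sigma=\frac{n-p}{p-1}$. Define
\[
\beta(y):=\frac1{(n-1)\mathcal E}\int_{\R^{n-2}}\alpha(y,z)\,dz\,.
\]
This function is radial, negative, of class $C^1$, and $O(|y|^{-2-\sigma})$ at infinity. Let $G$ be the radial function that vanishes at infinity and satisfies $\nabla G=\beta\,y$. It has the stated sign and decay properties.

For an orthonormal basis $e,e^\perp$ of $\R^2\times\{0\}$ we have
\begin{align*}
T(x,e)&:=\frac1p|\nabla U|^p-\frac1{p^*}U^{p^*}-|\nabla U|^{p-2}(e\cdot\nabla U)^2\\
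&=\alpha+|U'|^p\left(1-\frac{(x\cdot e)^2}{r^2}\right)=\alpha+\frac{z\cdot\nabla_z\alpha+(y\cdot e^\perp)\,\partial_{e^\perp}\alpha}{n-1}\,.
\end{align*}
An integration by parts in $z$ gives
\[
\frac1{\mathcal E}\int_{\R^{n-2}}T(x,e)\,dz=\beta+(y\cdot e^\perp)\,\partial_{e^\perp}\beta=\nabla^2G(y)[e^\perp,e^\perp]\,.
\]
Differentiating $E_a$ and using this identity with $e=e_\varphi$, we obtain
\[
\Gamma_k(t,\mu)=\frac1{\mathcal E\mu^n}\int_{\R^n}\frac{k(s)}s\,T\!\left(\frac x\mu-te_1,e_\varphi\right)dx=\int_0^{+\infty}k(s)\,\frac{\partial^2}{\partial s^2}\big[m(t,s/\mu)\big]\,ds\,.
\]
Two integrations by parts yield \eqref{Gamma}. The terms at infinity vanish by the decay of $G$.
\end{proof}

The function $\rho\, G'(\rho)$ is negative and tends to $0$ at infinity, so $\Delta G(t_0e_1)>0$ for some $t_0>0$. By the divergence theorem, $\partial_\rho m(t_0,\rho)>0$ for small $\rho>0$. On the other hand $m(t_0,\cdot)$ is positive and tends to $0$, so $\partial_\rho m(t_0,\cdot)$ is negative somewhere. Choose $k_1,k_2$, vanishing near $0$, such that $k_1''$ and $k_2''$ are smooth probability densities compactly supported in $\{\partial_\rho m(t_0,\cdot)>0\}$ and $\{\partial_\rho m(t_0,\cdot)<0\}$, respectively. These functions are convex, $0\le k_i(s)\le s$, and $k_i(s)/s\to1$ at infinity.

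Put $k_0(s)=s$ and $\Gamma_i=\Gamma_{k_i}$. By \eqref{Gamma},
\[
\Gamma_0(t,\mu)=2\pi\,G(te_1)\,,\qquad\partial_\mu\Gamma_1(t_0,1)<0<\partial_\mu\Gamma_2(t_0,1)\,.
\]
Hence $(t_0,1)$ has a neighborhood $\mathcal N$ in which it is the \emph{only} solution to
\begin{equation}\label{pin}
\Gamma_0(t,\mu)=\Gamma_0(t_0,1)\,,\qquad\Gamma_1(t,\mu)\le\Gamma_1(t_0,1)\,,\qquad\Gamma_2(t,\mu)\le\Gamma_2(t_0,1)\,.
\end{equation}
Indeed, these conditions give in turn $t=t_0$, $\mu\ge1$ and $\mu\le1$.

\subsection{A min-max problem}

Let $u_0:=U_{t_0,1}$, $0<\eps\le\frac14$ and $\mathcal T:=[-\eps,\eps]\times[0,\eps]^2$. For $\delta\in(0,1]$ set $\kappa_\delta(s):=\delta k_1(s/\delta)$, and set $\kappa_0(s):=s$. Given $\tau=(\tau_0,\tau_1,\tau_2)\in\mathcal T$, define $a_{\delta,\tau}$ by
\begin{equation}\label{a}
s\,a_{\delta,\tau}(s):=\frac s2+\left(\frac12+\tau_0\right)\kappa_\delta(s)+\tau_1k_1(s)+\tau_2k_2(s)\,.
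\end{equation}
Then $\frac12\le a_{\delta,\tau}\le2$, and $a_{0,\tau}=1+\sum_i\tau_ik_i/s$. For each $s>0$, $a_{\delta,\tau}(s)$ is continuous in $\delta\in[0,1]$. For $u\in X\setminus\{0\}$ let
\begin{equation}\label{F}
F_\delta(u):=\max_{\tau\in\mathcal T}\left\{E_{a_{\delta,\tau}}(u)-E_{a_{\delta,\tau}}(u_0)-\Lambda|\tau|^2\right\}.
\end{equation}
By \eqref{Ea-bounds} we can fix $\Lambda=\Lambda(n,p)$ so that the expression in braces is strictly concave in $\tau$. The maximizer is then unique. Note that $F_\delta(u_0)=0$, and that $F_\delta(cu)=F_\delta(|u|)=F_\delta(u)$ for $c\neq0$.

We minimize $F_\delta$ on
\[
\mathcal B:=\left\{u\in X:\ \|u-u_0\|_{p^*}\le\eta\right\},\qquad0<\eta\le\tfrac12\|u_0\|_{p^*}\,.
\]
We take $\eta$ so small that $cU_{t,\mu}\in\mathcal B$ implies $(t,\mu)\in\mathcal N$. This is possible because distinct $U_{t,\mu}$ are not proportional, all have the same norm, and $U_{t,\mu}\rightharpoonup0$ when $(t,\mu)$ leaves every compact set.

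\begin{lemma}\label{lem:compact}
If $\eta$ is small enough, there is $c>0$ with the following property. Let $\delta_j\to\delta$ in $[0,1]$, and let $0\le u_j\in\mathcal B$ satisfy $F_{\delta_j}(u_j)\le0$. Then there is $0\le u\in\mathcal B$ such that, along a subsequence, $\nu:=\lim_j\|u_j-u\|_{p^*}$ exists and
\begin{equation}\label{lsc}
F_\delta(u)+c\,\nu^p\le\liminf_{j\to\infty}F_{\delta_j}(u_j)\,.
\end{equation}
\end{lemma}

\begin{proof}
The constants below do not depend on $\eta$ or $\tau$. Taking $\tau=0$ in \eqref{F}, we see that $\|\nabla u_j\|_p\le C$. So we may assume that $u_j\to u\in\mathcal B$ weakly in $X$ and almost everywhere, and that $\nu\le2\eta$ exists. Fix $\tau\in\mathcal T$, and write $a_j=a_{\delta_j,\tau}$ and $a=a_{\delta,\tau}$.

Let $\Omega_j:=\{u_j>u+U\}$ and $w_j:=(u_j-u-U)_+$. Then $\chi_{\Omega_j}\to0$ almost everywhere. Since $|u_j-u-w_j|\le u+U$, dominated convergence gives $\|w_j\|_{p^*}\to\nu$. It also gives $\|\nabla(u+U)\|_{L^p(\Omega_j)}\to0$. The Sobolev inequality for $w_j$ thus yields
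\[
\liminf_{j\to\infty}\int_{\Omega_j}|\nabla u_j|^p\,dx\ge c\,\nu^p\,.
\]
We can write $N_a(v)=\|M_a\nabla v\|_p^p$, where $M_a(x)$ is a uniformly bounded matrix depending continuously on the value of $a$. The matrices $\chi_{\Omega_j^c}M_{a_j}$ converge to $M_a$ boundedly and almost everywhere. Hence $\chi_{\Omega_j^c}M_{a_j}\nabla u_j\rightharpoonup M_a\nabla u$ in $L^p$. Adding the contributions of $\Omega_j^c$ and $\Omega_j$, we get
\[
\liminf_{j\to\infty}N_{a_j}(u_j)\ge N_a(u)+c\,\nu^p\,.
\]
By the Brezis-Lieb lemma \cite{BL}, $u_j^{p^*}-|u_j-u|^{p^*}\to u^{p^*}$ in $L^1$. Therefore
\[
\limsup_{j\to\infty}D_{a_j}(u_j)\le D_a(u)+2\nu^{p^*}\,.
\]
Since $N_a(u)\le C$ and $D_a(u)\ge1/C$, it follows that $\liminf_jE_{a_j}(u_j)\ge E_a(u)+c\nu^p-C\nu^{p^*}$. For small $\eta$ the last term is absorbed, because $p^*>p$. Finally $E_{a_j}(u_0)\to E_a(u_0)$, and maximizing over $\tau$ gives \eqref{lsc}.
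\end{proof}

\begin{lemma}\label{lem:solution}
There is a sequence $\delta\to0^+$ along which one can find $\bar\tau\in\mathcal T$ and a critical point $v\ge0$ of $E_{a_{\delta,\bar\tau}}$ in $\dot W^{1,p}(\R^n)\setminus\{0\}$, with
\begin{equation}\label{level}
E_{a_{\delta,\bar\tau}}(v)\le\tfrac1n\log\mathcal E+C(n,p)\,\eps+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider first $\delta=0$. The choice $\tau=0$ gives $F_0(u)\ge E_1(u)-E_1(u_0)\ge0$. If $u\in\mathcal B$ and $F_0(u)=0$, then $u$ is a multiple of some $U_{t,\mu}$ with $(t,\mu)\in\mathcal N$, and the maximum in \eqref{F} is attained at $\tau=0$. The first-order conditions for this maximum are exactly \eqref{pin}. Hence $F_0$ vanishes in $\mathcal B$ only at multiples of $u_0$.

Lemma \ref{lem:compact} with $\delta_j\equiv\delta$ shows that $F_\delta$ has a minimizer $u_\delta\ge0$ in $\mathcal B$, and $F_\delta(u_\delta)\le0$. Apply the lemma again to these minimizers, with $\delta\to0$. We get $F_0(u)+c\nu^p\le0$. So, along a sequence, $u_\delta\to\lambda u_0$ in $L^{p^*}$ for some $\lambda>0$. For small $\delta$ in this sequence, $v:=u_\delta/\lambda$ lies in the interior of $\mathcal B$. By homogeneity it is still a minimizer.

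Fix such a $\delta$, and let $\bar\tau$ be the maximizer in \eqref{F} for $v$. We argue as in Danskin's theorem \cite{Da}. Given $\phi\in X$ and a small $h>0$, let $\tau_h$ be the maximizer for $v+h\phi$. By continuity and uniqueness, $\tau_h\to\bar\tau$ as $h\to0$. Moreover,
\[
0\le F_\delta(v+h\phi)-F_\delta(v)\le E_{a_{\delta,\tau_h}}(v+h\phi)-E_{a_{\delta,\tau_h}}(v)\,.
\]
The map $(\tau,u)\mapsto dE_{a_{\delta,\tau}}(u)\phi$ is continuous. Dividing by $h$ and letting $h\to0$, we get $dE_{a_{\delta,\bar\tau}}(v)\phi\ge0$. Replacing $\phi$ with $-\phi$ gives equality. The derivative also vanishes in directions that are odd under $(x_1,x')\mapsto(x_1,-x')$, by symmetry. So $v$ is a critical point in the whole space.

Finally, $F_\delta(v)\le0$ and \eqref{Ea-bounds} give
\[
E_{a_{\delta,\bar\tau}}(v)\le E_{a_{\delta,\bar\tau}}(u_0)+3\Lambda\eps^2\le E_{a_{\delta,0}}(u_0)+C\eps\,,
\]
and $E_{a_{\delta,0}}(u_0)\to E_1(u_0)=\frac1n\log\mathcal E$.
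\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Take $v$ and $a=a_{\delta,\bar\tau}$ from Lemma \ref{lem:solution}, and multiply $v$ by a constant so that $N_a(v)=D_a(v)$. Then $v$ weakly solves $-\Delta_pv=v^{p^*-1}$ in the metric $g_a$, and $E_a(v)=\frac1n\log N_a(v)$. By \eqref{level}, choosing first $\eps$ and then $\delta$ small, we have $2N_a(v)<\ell\,\mathcal E$.

By \eqref{a}, the function $\psi(s):=2s\,a(s)$ is smooth and convex. It equals $s$ near $0$, and it is affine with slope at least $3/2$ for large $s$. So $ds^2+\psi^2d\theta^2$ defines a smooth non-flat Cartan-Hadamard surface $\Sigma$, which is flat outside a compact set. Let $\Mb^n=\Sigma\times\R^{n-2}$. The map
\[
\Pi:\Mb^n\to\R^n\,,\qquad\Pi(s,\theta,z):=(se^{2i\theta},z)\,,
\]
is proper and Lipschitz. On $\{s>0\}$ it is a two-sheeted Riemannian covering of $g_a$. Hence $u:=v\circ\Pi$ belongs to $\dot W^{1,p}(\Mb^n)$, and its energy is $2N_a(v)$.

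If $\zeta\in C^1_c(\Mb^n)$, then $\zeta(s,\varphi/2,z)+\zeta(s,\varphi/2+\pi,z)$ is a compactly supported Lipschitz function on $\R^n$. Testing the equation for $v$ with it gives the equation for $u$ tested with $\zeta$. Thus $u$ is a weak solution on all of $\Mb^n$, including $\{s=0\}$. It is bounded and positive by the facts recalled in Section \ref{sec:index}.
\end{proof}

\section{Finite-energy solutions to the supercritical equation}\label{sec:super}

Let $n,p,q$ be as in Theorem \ref{thm:super}, and set $d:=\max\{2,p\}$. The upper restriction on $q$, which is void for $p\ge2$, amounts to
\begin{equation}\label{subcrit}
q-\frac{(q+1)\,p}d<p-1\,.
\end{equation}
Write $(x,y)\in\R^{n-1}\times\R$ and $s=|x|$. Fix a smooth convex function $h$ on $[0,+\infty)$, with $h=0$ on $[0,1]$ and $h(2)>0$. For $A\ge1$, let $\Mb^n_A$ be $\R^n$ with the metric
\[
|dx|^2+w^2dy^2\,,\qquad w:=e^{(1+y^2)s^2}\left(e^{A^2(s^2-9)}+h(s)\right).
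\]
We call a function \emph{invariant} if it depends only on $(s,y)$. In this section, constants denoted by $C$ depend only on $n,p,q$ and $h$.

\begin{lemma}\label{lem:ring}
The manifold $\Mb^n_A$ is Cartan-Hadamard and non-flat, and $\dot W^{1,p}(\Mb^n_A)$ embeds compactly in $L^p(\Mb^n_A)$. If $v\in W^{1,1}(\Mb^n_A)$ is invariant and $V(\{v\ne0\})\le\sigma$, then
\begin{equation}\label{FK}
\|v\|_1\le\omega(\sigma)\,\|\nabla v\|_1\,,\qquad\omega(\sigma):=\sigma^{\frac1d}+CA^{-\frac12}\sigma^{\frac1{2n}}\,.
\end{equation}
\end{lemma}

\begin{proof}
The metric is smooth, and it is complete because $w\ge e^{-9A^2}$. The slices $\{y=\text{const}\}$ are flat and totally geodesic. So, with $e=w^{-1}\partial_y$, the only nonzero components of the curvature tensor, up to symmetries, are
\[
\langle R(X,e)e,Y\rangle=-w^{-1}\nabla_x^2w\,[X,Y]\,,\qquad X,Y\in\R^{n-1}\,.
\]
As a function of $s$, $w$ is a product of positive, nondecreasing, convex functions. Hence it is convex in $x$, and it is not affine. This proves the first assertion.

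Next, $|\nabla s|=1$ and $\Delta s=(n-2)/s+w_s/w$. Therefore
\[
\Delta s\ge\frac1s+2(1+y^2)s\ge1\quad\text{for all }s>0\,,\qquad\Delta s\ge\frac1s+2A^2s\ge A\quad\text{for }s\le1\,.
\]
In particular $\Delta s\to+\infty$ as $s+|y|\to+\infty$. The axis $\{s=0\}$ has codimension at least two, so an integration by parts gives
\begin{equation}\label{cheeger}
\int|v|\,\Delta s\,dV\le\|\nabla v\|_1\qquad\forall v\in C^1_c\,.
\end{equation}
Taking $v=|f|^p$ and using H\"older's inequality, we get $\int|f|^p\Delta s\,dV\le p^p\|\nabla f\|_p^p$. Together with Rellich's theorem, this yields the compact embedding.

Now let $v\in C^1_c$ be invariant. In the variables $(s,y)$ the volume density is $J=|\Sb^{n-2}|\,s^{n-2}w$. Since $J$ is nondecreasing in $s$, integrating $|v_s|$ gives
\[
\sup_{s>0}\int_\R|v|\,J\,dy\le\|\nabla v\|_1\,.
\]
For $s\ge1$ we have $|\nabla v|\,J\ge|v_y|$, and so
\[
\int_1^{+\infty}\sup_y|v|\,ds\le\|\nabla v\|_1\,.
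\]
These two bounds imply $\|v\|_{L^2(\{s\ge1\})}\le\|\nabla v\|_1$. By \eqref{cheeger} we also have $\|v\|_{L^1(\{s\le1\})}\le A^{-1}\|\nabla v\|_1$ and $\|v\|_1\le\|\nabla v\|_1$. These inequalities, as well as \eqref{sob} with $p=1$, extend by density to invariant $v\in W^{1,1}$. If $V(\{v\neq0\})\le\sigma$, they give
\[
\|v\|_1\le\min\left\{1,\ \sigma^{\frac12}+A^{-1},\ C_{n,1}\,\sigma^{\frac1n}\right\}\|\nabla v\|_1\,.
\]
The minimum is at most $\min\{1,\sigma^{1/2}\}+\min\{A^{-1},C_{n,1}\sigma^{1/n}\}\le\omega(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
For $K\ge1$ let $f(t):=\min\{t_+,K\}^q$ and $F(t):=\int_0^tf$. Since $f(t)\le K^{q+1-p}|t|^{p-1}$, the functional $\int F(u)\,dV$ is of class $C^1$ on $L^p$. By Lemma \ref{lem:ring} it has a maximizer $u\ge0$ among the invariant functions in $\dot W^{1,p}(\Mb^n_A)$ with $\|\nabla u\|_p\le1$.

On the set $\{2<s<3,\ |y|<1\}$, the function $w$ lies between two positive constants independent of $A$. A fixed small test function supported there shows that the maximum is at least $1/C$. In particular $u\not\equiv0$, and $\|\nabla u\|_p=1$ by the monotonicity of $F$. The Lagrange multiplier rule gives
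\begin{equation}\label{trunc}
-\Delta_pu=\lambda f(u)\,,\qquad\frac1\lambda=\int uf(u)\,dV\ge\int F(u)\,dV\ge\frac1C\,.
\end{equation}
The equation holds at first against invariant test functions, and then against all of them by averaging over $O(n-1)$.

We claim that $u\le K$ for suitable $K$ and $A$. Let $\mathsf V(t):=V(\{u>t\})$. Suppose that $t>0$ and $\mathsf V(t)\le\sigma$, and put $v=(u-t)_+$. By \eqref{trunc} and \eqref{FK},
\[
\|\nabla v\|_p^p\le\lambda K^q\|v\|_1\,,\qquad\|v\|_1\le\omega(\sigma)\,\sigma^{\frac{p-1}p}\|\nabla v\|_p\,.
\]
Hence $\|v\|_1\le\sigma\,b(\sigma)$, where $b(\sigma):=\left(\lambda K^q\omega(\sigma)^p\right)^{1/(p-1)}$. By Chebyshev's inequality,
\[
\mathsf V(t)\le\sigma\quad\Longrightarrow\quad\mathsf V\big(t+2b(\sigma)\big)\le\sigma/2\,.
\]
By \eqref{trunc} we can start iterating this implication from $t=K/2$ and $\sigma_0=\lambda^{-1}(K/2)^{-q-1}$. Since $\omega(2^{-j}\sigma_0)\le2^{-j/(2n)}\omega(\sigma_0)$, we obtain $\|u\|_\infty\le K/2+C\,b(\sigma_0)$. As $\lambda\le C$, $p\le d$ and $K\ge1$, this becomes
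\[
\|u\|_\infty\le\frac K2+C\left(K^{q-\frac{(q+1)p}d}+A^{-\frac p2}K^q\right)^{\frac1{p-1}}.
\]
By \eqref{subcrit}, the right-hand side is at most $K$ if we choose first $K$ and then $A$ large. With this choice $f(u)=u^q$, and $u>0$ by the strong maximum principle. So $\lambda^{1/(q+1-p)}u$ is the required solution.
\end{proof}

\section{Radial solutions on manifolds that are not models}\label{sec:radial}

Set $m:=n-1$. Suppose that the volume element has the form $\psi(r)^m\,dr\,d\theta$ in polar coordinates, and let $\mathring S$ be the traceless part of the shape operator of the geodesic spheres. The traced Riccati equation reads
\begin{equation}\label{riccati}
m\,\frac{\psi''}\psi=-\operatorname{Ric}(\partial_r,\partial_r)-|\mathring S|^2\,.
\end{equation}
Thus $\psi$ is convex if every sphere has an umbilical point. This is where the dimension matters.

\subsection{Rigidity in dimensions two and three}

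\begin{proof}[Proof of Theorem \ref{thm:radial}-($i$)]
Let $u$ be radial about $o$, and write $dV=J(r,\theta)\,dr\,d\theta$. Testing the equation with products of a function of $r$ and a function of $\theta$, we find
\[
J(r,\theta)\,|u'|^{p-2}u'(r)=-\int_0^ru(t)^qJ(t,\theta)\,dt\qquad\forall r>0\,,\ \forall\theta\,.
\]
Hence $u'<0$, and differentiation shows that $\partial_rJ/J$ does not depend on $\theta$. Since $J/r^m\to1$ as $r\to0$, we conclude that $J=\psi(r)^m$, where $\psi/r$ is a smooth radial function on $T_o\Mb^n$.

If $n=2$ then $\mathring S=0$. If $n=3$ then $\mathring S$ vanishes somewhere on each sphere, because otherwise its positive eigenspaces would form a line field on $\Sb^2$. By \eqref{riccati}, $\psi$ is convex. So $u(r)$ is also a finite-energy solution on the Cartan-Hadamard model defined by $\psi$. By the theorem of \cite{MS} for models, $\psi(r)=r$, $q=p^*-1$ and $u$ is of type \eqref{AT}. Finally, $\log_o$ is $1$-Lipschitz and has Jacobian one, so it is an isometry.
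\end{proof}

\subsection{Counterexamples in higher dimensions}

Let $m\ge3$. The traceless symmetric endomorphisms of $T\Sb^m$ form a vector bundle of rank $m(m+1)/2-1>m$, so a generic smooth section has no zeros. Normalizing it, we obtain a section $B$ with $\operatorname{tr}B=0$ and $\operatorname{tr}B^2=m$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac54]$ and $\chi=1$ on $[\frac74,+\infty)$. For $\eps>0$ define the traceless field
\[
H(r):=\chi(r)\left[\frac\eps r\,B-\frac{\eps^2}{2r^2}\left(B^2-I\right)\right].
\]
Fix also a smooth function $\phi$ on $[1,+\infty)$ that vanishes on $[3,+\infty)$, such that $\phi''$ is positive and nonincreasing on $[1,3)$ and $\phi'(1)\ge-\frac12$. Put $\psi_0(r):=r+\phi(r)$. We consider metrics
\begin{equation}\label{metric}
g=dr^2+L^2\psi(r)^2\,g_{\Sb^m}\!\left(e^{2H(r)}\cdot\,,\cdot\right).
\end{equation}
Their volume density $(L\psi)^m$ depends only on $r$. The point of the next lemma is that $\psi$ need not be convex.

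\begin{lemma}\label{lem:curv}
There exist $\eps,c>0$ and $L>2$ with the following property. Let $\psi\ge r/2$ be smooth on $[1,+\infty)$, and suppose that $\gamma:=\left(\log(\psi/\psi_0)\right)'$ satisfies
\begin{equation}\label{gamma}
r^3|\gamma|+r^4|\gamma'|\le c\,.
\end{equation}
Then \eqref{metric} has negative sectional curvature on $[1,+\infty)\times\Sb^m$.
\end{lemma}

\begin{proof}
All the endomorphisms below are functions of $B$, so they commute and are self-adjoint for the metric of each sphere. The shape operator of the spheres is $S=S_0+\gamma I$, where
\[
S_0=\frac{\psi_0'}{\psi_0}\,I+H'\,,\qquad S_0'+S_0^2=\frac1{\psi_0}\,e^{-H}\left(\psi_0e^H\right)''.
\]
For $r\ge2$, Taylor's formula in the variable $\eps/r$ gives
\[
re^H=rI+\eps B+\frac{\eps^2}{2r}\,I+O\!\left(\frac{\eps^3}{r^2}\right),\qquad\left(re^H\right)''=\frac{\eps^2}{r^3}\,I+O\!\left(\frac{\eps^3}{r^4}\right).
\]
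On $[1,2]$ we have $(re^H)''=O(\eps)$, whereas $\phi''\ge\phi''(2)>0$. The monotonicity of $\phi''$ implies $\phi+|\phi'|\le6\phi''$, so $e^{-H}(\phi e^H)''\ge\frac12\phi''I$ for small $\eps$. We can therefore fix $\eps>0$ and $c_1>0$ such that, for all $r\ge1$,
\[
2c_1r^{-1}I\le S_0\le Cr^{-1}I\,,\qquad S_0'+S_0^2\ge2c_1r^{-4}I\,.
\]
If $c$ is small, \eqref{gamma} then gives $S\ge c_1r^{-1}I$ and $S'+S^2\ge c_1r^{-4}I$.

The metrics $g_{\Sb^m}(e^{2H}\cdot,\cdot)$ are uniformly equivalent to the round one and uniformly bounded in $C^2$. Moreover $\|H'(r)\|_{C^1(\Sb^m)}\le Cr^{-2}$, and $S-H'$ is a constant multiple of $I$ on each sphere. Let $X,Y$ be $g$-orthonormal and tangent to a sphere. The Riccati, Gauss and Codazzi equations give, respectively,
\[
\operatorname{Sect}(X,\partial_r)\le-\frac{c_1}{r^4}\,,\qquad\operatorname{Sect}(X,Y)\le\frac C{L^2r^2}-\frac{c_1^2}{r^2}\,,\qquad\left|\langle R(X,Y)\partial_r,X\rangle\right|\le\frac C{Lr^3}\,,
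\]
with $C$ independent of $L$ and $\psi$. Every tangent plane has an orthonormal basis $X$, $aY+b\,\partial_r$, with $X,Y$ as above and $a^2+b^2=1$. Its curvature is at most
\[
-\left(c_1^2-\frac C{L^2}\right)\frac{a^2}{r^2}+\frac{2C}L\,\frac{|ab|}{r^3}-c_1\frac{b^2}{r^4}\,,
\]
which is negative if $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}-($ii$)]
Fix $\eps,c,L$ as in Lemma \ref{lem:curv}. Since $L\psi_0'(1)>1$ and $\psi_0''(1)>0$, we can extend $L\psi_0'$ to a smooth nondecreasing function on $\R$ that equals $1$ on $(-\infty,\frac12]$. The resulting convex extension of $\psi_0$ vanishes at some $r_0<\frac12$, and $L\psi_0=r-r_0$ near $r_0$. We set $H=0$ for $r\le1$. If $\psi=\psi_0$ on $[r_0,3]$ and $\psi$ is as in the lemma, then \eqref{metric} defines a smooth non-flat Cartan-Hadamard manifold, on which $r-r_0$ is the distance from a pole. It remains to choose such a $\psi$ so that
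\begin{equation}\label{ode}
\left(\psi^m|u'|^{p-2}u'\right)'=-\psi^mu^{p^*-1}\,,\qquad u'(r_0)=0\,,
\end{equation}
has a positive solution of finite energy.

Let $\kappa:=(n-p)/p$, and let $R$ be large. Denote by $u_R$ the solution to \eqref{ode} with $\psi=\psi_0$ and $u_R(r_0)=R^{-\kappa}U(0)$. Since $\psi_0$ is convex, this solution is unique, global, positive and strictly decreasing \cite[Section 3.1]{MS}. The function $v_R(\rho):=R^\kappa u_R(R\rho)$ solves the Euclidean radial equation for $\rho\ge3/R$. Integrating \eqref{ode} gives
\begin{equation}\label{vR}
0<v_R\le v_R(r_0/R)=U(0)\,,\qquad|v_R'(\rho)|^{p-1}\le C\left(\rho-r_0/R\right).
\end{equation}
By the Ascoli-Arzel\`a theorem and uniqueness for the Euclidean Cauchy problem, $v_R\to U$ in $C^1_{\rm loc}((0,+\infty))$ as $R\to+\infty$.

The Pohozaev function
\[
P_v(\rho):=\rho^n\left(\frac{p-1}p|v'|^p+\frac{v^{p^*}}{p^*}\right)+\kappa\,\rho^{n-1}v\,|v'|^{p-2}v'
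\]
is constant along Euclidean solutions, and it vanishes for $U_\mu:=\mu^{-\kappa}U(\cdot/\mu)$. Evaluating it at $\rho=3/R$ and using \eqref{vR}, we get $P_{v_R}(1)=O(R^{-n})$. The ratio $U_\mu'(1)/U_\mu(1)$ is strictly monotone in $\mu$. So there are $\mu\to1$ and $\lambda\to1$, depending on $R$, such that
\[
\left(v_R(1),v_R'(1)\right)=\lambda\left(U_\mu(1),U_\mu'(1)\right).
\]
Then $P_{v_R}(1)=(\lambda^{p^*}-\lambda^p)\,U_\mu(1)^{p^*}/p^*$, whence $\lambda=1+O(R^{-n})$. The equation is a smooth ODE where $v>0>v'$. Smooth dependence on the data at $\rho=1$ thus gives
\begin{equation}\label{close}
\|v_R-U_\mu\|_{C^3([1,2])}=O(R^{-n})\,.
\end{equation}

Set $v:=(1-\chi)v_R+\chi U_\mu$ and $u(r):=R^{-\kappa}v(r/R)$. For large $R$ we have $u>0$ and $u'<0$ on $(r_0,+\infty)$. Define $\gamma:=0$ for $r\le R$, and for $r\ge R$ define $\gamma$ by
\[
m\left(\frac1r+\gamma\right)=\frac{u^{p^*-1}-\left(|u'|^{p-1}\right)'}{|u'|^{p-1}}\,.
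\]
Then $\gamma$ is smooth and supported in $(R,2R)$, and $u$ solves \eqref{ode} with $\psi:=\psi_0\exp\int_{r_0}^r\gamma$. By \eqref{close} and scaling, $R|\gamma|+R^2|\gamma'|=O(R^{-n})$. Hence the left-hand side of \eqref{gamma} is $O(R^{2-n})$, and $\psi/\psi_0\to1$ uniformly. Lemma \ref{lem:curv} therefore applies for large $R$. For $r\ge2R$, $\psi$ is a multiple of $r$ and $u=U_{\mu R}$, so the energy is finite.
\end{proof}

\end{document}
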